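# Whittle Indices and Exact Optimal Policies in Matrix Multiplication Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fastest known algorithm for testing the indexability of an $n$-state restless bandit arm and computing its Whittle indices takes $n^{2.5+o(1)}$ arithmetic operations. Its authors asked why this should cost more than a matrix inversion. We study this question for problems of bounded horizon, which means a fixed discount factor, or average reward with bounded mixing time.

We first show that a Markov decision process or turn-based stochastic game with $m$ state–action pairs can be solved exactly in $\tilde O(m^\omega)$ expected operations, whatever its real rewards and transition probabilities. With a bounded number of actions per state, this matches the cost of evaluating one dense policy, and improves the best published bound by a factor of $n$. The algorithm reads the suboptimal actions from small random sketches of the rewards, and updates these sketches by block elimination.

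We deduce that indexability can be tested, and all Whittle indices computed exactly, in $\tilde O(n^\omega\log 2\Delta)$ expected operations, where $\Delta$ is the spread of the penalties at which the optimal policies change. For random rewards, $\log\Delta$ is $O(\log n)$ in expectation. For every indexable arm, the indices can be approximated within $\varepsilon$ times their range in $\tilde O(n^\omega\log(2/\varepsilon))$ expected operations.

## 1 Introduction

In a restless bandit problem, a limited number of activations must be shared among arms that evolve as controlled Markov chains. Whittle [26] proposed to charge a penalty for each activation, and to rank the states of an arm by the penalty at which activation stops being optimal. This ranking exists when the arm is *indexable*. To use it, one has to solve a two-action Markov decision process (MDP) for all penalties and check that the solution is monotone.

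Evaluating a single policy on $n$ states amounts to solving a linear system. This takes $O(n^\omega)$ operations, where $\omega$ is an exponent of matrix multiplication. Any $\omega>9/4$ is now available [19, 3].

At the end of their paper, Gast, Gaujal and Khun [11] ask why Whittle indices should cost more than this. They observe that the computation is an elimination whose pivot order is revealed only as it proceeds, which defeats the usual block recursion. A similar difficulty arises for a single penalty: known exact methods may rule out only one action per policy evaluation. This leads to two questions:

- Is finding an optimal policy harder than evaluating one?
- Are the indexability test and the Whittle indices harder than a matrix inversion?

**Related work.** Cubic algorithms for Whittle indices are given in [18, 2]. The first subcubic one is that of [11], with complexity $O(n^{2.5286})$. The rectangular multiplication bounds presented in [3] turn this into $n^{2.5+o(1)}$, and [11] shows that its scheme cannot go below $n^{2.5}$. Bisection on the penalty, one state at a time, is used in [21].

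For a fixed discount factor, Ye [27, 28] showed that an MDP with $n$ states and $m$ actions can be solved exactly in a number of operations that depends only on $n$ and $m$. Hansen, Miltersen and Zwick [13] extended this to turn-based stochastic games, using $\tilde O(m)$ strategy iterations that each solve an MDP. See also [23, 1].

The closest work to ours is by Graur, Sidford and Tu [12]. In the tradition of [16, 24, 27], they discard actions by means of approximate solutions. They use $\tilde O(n)$ rounds, each with a policy evaluation, and reach $\tilde O(n^{\omega+1}+n^2m)$ expected operations for a fixed discount factor. Some of their bounds depend only logarithmically on the horizon, which ours do not.

We also borrow the following ideas:

- choosing pivots from an updated random sketch, as in randomized QR factorization [7, 17];
- estimating coordinates from random projections [6, 15], and sketched least squares [22];
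- sampled value iteration [14];
- divide and conquer over a parameter [8, 10].

**Contributions.** Let $h$ be the horizon of the problem (Definition 1). For a discount factor $\beta<1$, one can take $h=\lceil 1/(1-\beta)\rceil$.

The first contribution is an algorithm that solves an MDP or a turn-based stochastic game exactly in $\tilde O(h^2m^\omega+h^5m^2)$ expected operations (Theorem 1). The bound does not depend on the rewards, on the size of the transition probabilities, or on how close the actions are to being tied. For fixed $h$ and $m=O(n)$, the exponent for MDPs drops from $\omega+1$ to $\omega$. Any further drop would give a faster way to evaluate a policy.

The second contribution is an algorithm that tests indexability and computes all Whittle indices exactly at the same cost, multiplied by the logarithm of the spread $\Delta$ of the arm (Theorem 2). For approximate indices, this factor is replaced by $\log(2/\varepsilon)$, however ill-conditioned the indices are.

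The third contribution is to show that the factor $\log\Delta$ is harmless when the rewards are random, for any transition matrices (Corollary 3). For bounded horizon, the expected cost of the exact algorithm is then $\tilde O(n^\omega)$.

For bounded horizon, the first question is thus answered in the negative, and so is the second up to the factor $\log 2\Delta$. We do not remove that factor in the worst case. The algorithm of [11] remains faster on arms with a very long horizon or an extreme spread.

**Road map.** Section 2 defines the problems. Section 3 shows how to detect suboptimal actions from a sketch. Section 4 turns this test into an exact solver. Section 5 treats indexability and Whittle indices, and Section 6 concludes. Routine proofs are in Appendix A.

## 2 Decision problems, arms and indexability

### 2.1 Decision problems and their horizon

A *decision problem* has states $[n]$, actions $[m]$ with $m\ge2$, and a discount factor $\beta\in(0,1]$. Action $a$ is available in a single state $i(a)$. It earns $r_a\in\mathbb R$ and draws the next state from the probability vector $P_a$, which is row $a$ of a matrix $P$. Each state belongs to a maximizer or to a minimizer. The problem is an MDP when all states belong to the maximizer.

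A set of actions is *admissible* if it contains at least one action of each state. It is a *policy* if it contains exactly one. We write $P^\pi$ for the transition matrix of a policy $\pi$, and $\operatorname{sp}(v)=\max_i v_i-\min_i v_i$.

**Definition 1.** An integer $h\ge1$ is a *horizon* if, for all policies $\pi_1,\dots,\pi_h$ and all $v\in\mathbb R^n$,
$$\operatorname{sp}(\beta^hP^{\pi_1}\cdots P^{\pi_h}v)\le\tfrac12\operatorname{sp}(v).$$

If $\beta<1$, then $\lceil1/(1-\beta)\rceil$ is a horizon. If $\beta=1$, a horizon is a uniform mixing time. Every unichain problem has one after a standard transformation (Appendix A.4), although it may be large. We assume that a horizon is given with the input.

As in [11], we count arithmetic operations and comparisons on real numbers. Drawing a uniform number in $[0,1]$ also counts as one operation. The constant $\omega\ge2$ is such that $n\times n$ matrices can be multiplied in $O(n^\omega)$ operations. Inversion then costs $\tilde O(n^\omega)$, and so does LU factorization when the leading principal minors are nonzero [5]. The notation $\tilde O$ hides factors polylogarithmic in $m$ and $h$.

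### 2.2 Gaps

Let $B$ be admissible and let $Q$ be a vector indexed by actions. The vector $\operatorname{opt}_B(Q)\in\mathbb R^n$ has as its $i$th entry the maximum or the minimum, according to the owner of $i$, of $Q_a$ over the actions $a\in B$ of state $i$. The optimality equation of the problem restricted to $B$ is
$$g\mathbf 1+v=\operatorname{opt}_B(r+\beta Pv).\tag{1}$$
If $\beta<1$, the value function is $v+g\mathbf 1/(1-\beta)$. If $\beta=1$, then $g$ is the gain and $v$ is a bias [20].

The *gap* of an action $a\in B$ is
$$q_a(r,B)=r_a+\beta P_av-v_{i(a)}-g.$$
A policy contained in $B$ is *optimal for $B$* if all its actions have gap zero.

Define the subspace
$$W=\{(g+v_{i(a)}-\beta P_av)_{a\in[m]}:\ g\in\mathbb R,\ v\in\mathbb R^n\}.$$
A constant $v$ can be absorbed into $g$. So $W$ is spanned by the $n$ columns of an explicit matrix $A$, which correspond to $g,v_2,\dots,v_n$. For $T\subseteq[m]$, we write $\mathbb R^T$ for the vectors of $\mathbb R^m$ supported on $T$. A norm without subscript is Euclidean.

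**Lemma 1.** *Let $B$ be admissible.*

1. *Equation (1) has a solution, and $v$ is unique up to an additive constant. The vector $q(r,B)$ is the only restriction to $B$ of an element of $r+W$ that satisfies $\operatorname{opt}_B(q)=0$.*
2. *If $|r_a-r'_a|\le\eta$ for all $a\in B$, the corresponding solutions satisfy $\operatorname{sp}(v-v')\le4h\eta$ and $\|q(r,B)-q(r',B)\|_\infty\le6h\eta$.*
3. *If $B'\subseteq B$ contains a policy that is optimal for $B$, then $q(r,B')$ is the restriction of $q(r,B)$.*
4. *For every policy $\pi$, an element of $W$ can be prescribed arbitrarily on the actions of $\pi$, and it is determined by these values.*

The proof is in Appendix A.2. By point 4, $W$ has dimension $n$, and the rows of $A$ indexed by any policy form an invertible matrix.

### 2.3 Arms, indexability and spread

An *arm* is an MDP in which each state $i$ has a passive action $(i,0)$ and an active action $(i,1)$. Under the penalty $\lambda$, the reward vector $r(\lambda)$ has entries $r_{(i,0)}$ and $r_{(i,1)}-\lambda$. The *advantage* of state $i$ is
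$$\alpha_i(\lambda)=q_{(i,1)}-q_{(i,0)},\qquad\text{where } q=q(r(\lambda),[m]).$$
It is $12h$-Lipschitz by Lemma 1. The optimal policies are those that are active where $\alpha_i>0$ and passive where $\alpha_i<0$. For $\beta=1$, these are the Bellman optimal policies of [11].

Write $\pi\succeq\pi'$ if $\pi$ activates every state that $\pi'$ activates. Following [11], the arm is *indexable* if $\pi\succeq\pi'$ whenever $\pi$ is optimal for some $\lambda$ and $\pi'$ is optimal for some $\lambda'>\lambda$.

For a policy $\pi$, let $q^\pi(\lambda)$ be the element of $r(\lambda)+W$ that vanishes on $\pi$. It is affine in $\lambda$. The policy is optimal exactly when $q^\pi(\lambda)\le0$, and $q^\pi(\lambda)$ is then the vector of gaps. Hence the penalties for which $\pi$ is optimal form a closed interval $I(\pi)$, possibly empty.

Let $\pi^{\rm on}$ and $\pi^{\rm off}$ be the all-active and all-passive policies. Since $\mathbf 1\in W$, the passive entries of $q^{\pi^{\rm on}}$ have slope $1$ and the active entries of $q^{\pi^{\rm off}}$ have slope $-1$. Therefore
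$$I(\pi^{\rm on})=(-\infty,\lambda_-],\qquad I(\pi^{\rm off})=[\lambda_+,\infty).$$
All advantages are positive below $\lambda_-$ and negative above $\lambda_+$, so $\lambda_-\le\lambda_+$.

It follows that **the arm is indexable if and only if each $\alpha_i$ has exactly one zero**. Indeed, if $\alpha_i$ has two zeros, one may rest in state $i$ at the first and activate it at the second. Conversely, a single zero separates the positive values of $\alpha_i$ from its negative values. This zero is the *Whittle index* $\lambda_i$.

**Definition 2.** The *breakpoints* of an arm are the finite endpoints of the nonempty intervals $I(\pi)$. The *spread* $\Delta$ is $\lambda_+-\lambda_-$ divided by the smallest distance between two distinct breakpoints. We set $\Delta=1$ if $\lambda_-=\lambda_+$.

All breakpoints lie in $[\lambda_-,\lambda_+]$. For an indexable arm they are the Whittle indices, and ties between indices do not affect $\Delta$.

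## 3 Detecting suboptimal actions from a sketch

In Sections 3 and 4, we fix a reward vector $r$ and an admissible set $B_0$ with complement $T_0$. We put
$$q=q(r,B_0),\qquad D=|B_0|-n,\qquad \ell=\lceil\log_2m\rceil+1,\qquad p=\frac1{40m},$$
and assume $D\ge1$. An action of $B_0$ is *suboptimal* if its gap is nonzero. There are at most $D$ suboptimal actions, and our goal is to find them all.

### 3.1 Safe sets and their width

A set $T$ is *safe* if it is the union of $T_0$ and some suboptimal actions. Let $z_1\ge z_2\ge\cdots$ be the absolute gaps of the actions outside a safe set $T$, and let $\rho(T)^2=\sum_sz_s^2$. Lemma 1 gives two facts:
$$q(u,[m]\setminus T)\text{ is the restriction of }q,\quad\text{for all }u\in r+W+\mathbb R^T;\tag{2}$$
$$\operatorname{dist}(r,W+\mathbb R^T)\le\rho(T).\tag{3}$$
For (3), take the element of $r+W$ that agrees with $q$ on $B_0$, and set its coordinates in $T$ to zero.

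Thus $r$ can be replaced by an equivalent reward vector that is no longer than the vector of remaining gaps, however small these gaps are.

The *width* $\nu(T)$ is the least $s$ such that $z_s>0$ and $z_s^2\ge\rho(T)^2/(s\ell)$. We set $\nu(T)=\infty$ if there is no such $s$. Since $\sum_{s\le m}1/s\le\ell$, such an $s$ exists whenever $\rho(T)>0$. Hence
$$\nu(T)>D\quad\Longrightarrow\quad T\text{ contains every suboptimal action}.\tag{4}$$

### 3.2 The test

We first need to solve a problem approximately without reading the whole matrix $P$.

**Lemma 2.** *After $O(mn)$ preprocessing of $P$, the following holds. Given an admissible set $B$, rewards $x$ and $\xi\in(0,1)$, one can compute a vector $\hat q$ such that*
$$\|\hat q-q(x,B)\|_\infty\le\xi\|x\|_\infty$$
*with probability at least $1-p$. The cost is $\tilde O(h^5m\,\xi^{-2}\log^2(2/\xi))$.*

The method is sampled value iteration, and the proof is in Appendix A.3.

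A *sign matrix* has independent entries uniform in $\{-1,1\}$. For an integer $t$ with $1\le t\le2m$, define
$$\xi^2=\frac1{36t\ell},\qquad k=\lceil288h^2\xi^{-2}\ln(2m/p)\rceil=\tilde O(h^2t).$$
The test below uses a fresh $k\times m$ sign matrix $\Phi$. It sees a vector $u$ only through $\Phi u$ and an estimate $N$ of $\|u\|^2$.

**Subroutine 1: Test$(t,T,u)$**

1. Set $\hat u=\Phi^\top(\Phi u)/k$.
2. Compute $\hat q$ by Lemma 2, with actions $[m]\setminus T$, rewards $\hat u$ and accuracy $\xi/4$.
3. Return $F=\{a\notin T:\ \hat q_a^2>2\xi^2N\}$.

**Lemma 3.** *Let $T$ be safe. Let $u\in r+W+\mathbb R^T$ be independent of $\Phi$, with $\|u\|\le2\rho(T)$ and $\frac12\|u\|^2\le N\le\frac32\|u\|^2$. With probability at least $1-2p$:*

1. *every action of $F$ is suboptimal;*
2. *if $\nu(T)\le t$, then $|F|\ge\nu(T)$.*

*Given $\Phi u$ and $N$, the test costs $\tilde O(h^5mt)$ operations.*

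*Proof.* For each action $a$,
$$\hat u_a-u_a=\frac1k\sum_{j=1}^k\sum_{b\ne a}\Phi_{ja}\Phi_{jb}u_b.$$
Given column $a$ of $\Phi$, this is a sum of independent signs whose squared coefficients add up to at most $\|u\|^2/k$. By Hoeffding's inequality, its absolute value exceeds $\xi\|u\|/(12h)$ with probability at most $2e^{-k\xi^2/(288h^2)}\le p/m$. So, with probability at least $1-p$,
$$\|\hat u-u\|_\infty\le\frac{\xi\|u\|}{12h},\qquad\text{and hence}\qquad\|\hat u\|_\infty\le2\|u\|.$$

By (2) and point 2 of Lemma 1, the gaps for the rewards $\hat u$ are within $\xi\|u\|/2$ of $q$. Step 2 adds an error of at most $\xi\|u\|/2$, except with probability $p$. Thus
$$|\hat q_a-q_a|\le\xi\|u\|\qquad\text{for all }a\notin T.$$

If $q_a=0$, then $\hat q_a^2\le\xi^2\|u\|^2\le2\xi^2N$, so $a\notin F$. This proves point 1.

Suppose that $\nu(T)\le t$. Some gap outside $T$ is then nonzero, so $u\neq0$ by (2). The $\nu(T)$ largest absolute gaps outside $T$ are at least
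$$\rho(T)/\sqrt{t\ell}=6\xi\rho(T)\ge3\xi\|u\|.$$
For these actions, $\hat q_a^2\ge4\xi^2\|u\|^2>2\xi^2N$. This proves point 2.

Step 1 costs $O(km)$ and step 2 costs $\tilde O(h^5mt)$. ∎

Up to factors in $h$ and logarithms, a test of size $t$ costs $mt$, and the smallest test that is guaranteed to succeed finds $t$ actions. If its inputs were free, all suboptimal actions would therefore be found in quadratic time. The next section supplies these inputs.

## 4 An exact solver in matrix multiplication time

### 4.1 Main idea: the rows are chosen in advance

Each time $T$ grows, we need a sketch of a new short vector $u\in r+W+\mathbb R^T$. We take $u=Rr$, where $R$ acts approximately as the orthogonal projection along $W+\mathbb R^T$.

We cannot afford to update $R$ itself. Instead, all random matrices are drawn at the start, and only their products with $R$ are maintained. The columns to eliminate are discovered adaptively, but the rows on which we work are known in advance. This makes a block recursion possible.

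Let $t_0$ be the least power of two with $t_0\ge D$. The recursion is a complete binary tree whose calls have sizes $t=t_0,t_0/2,\dots,1$. Its depth is at most $\ell-1$. Each call owns three independent sign matrices: two for its tests, and a matrix $\Psi$ for its updates.

We use the following standard fact [25, Theorem 4.6.1]. There is an absolute constant $c_0$ with this property. Let $E\subseteq\mathbb R^m$ be a fixed subspace of dimension $d$, let $\epsilon,\delta\in(0,1/2)$, and let $\Psi$ be a sign matrix with $k'\ge c_0\epsilon^{-2}(d+\ln(1/\delta))$ rows. Then, with probability at least $1-\delta$,
$$(1-\epsilon)\|x\|^2\le\|\Psi x\|^2/k'\le(1+\epsilon)\|x\|^2\qquad\text{for all }x\in E.\tag{5}$$

We take $\epsilon=1/(2\ell+1)$ and put $\kappa=(1+\epsilon)/(1-\epsilon)=1+1/\ell$. In a call of size $t$, we choose $k'=\tilde O(t)$ so that the fact applies with $d=t+1$ and $\delta=p/(m+1)^t$.

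We say that $\Psi$ is *good for $R$* if (5) holds on the subspace $R(\mathbb Rr+\mathbb R^S)$ for every set $S$ of at most $t$ actions. There are at most $(m+1)^t$ such sets. So for a fixed $R$, the matrix $\Psi$ is good with probability at least $1-p$.

### 4.2 Detailed algorithm

Consider a call with matrix $R$. For a set $S$ of actions, let $E_S$ consist of the columns of the identity matrix indexed by $S$. Put $Y=\Psi RE_S$ and
$$R_S=R-RE_S(Y^\top Y)^{-1}Y^\top\Psi R,\qquad R_\emptyset=R.\tag{6}$$
In other words, $R_Sx=R(x-y)$, where $y\in\mathbb R^S$ minimizes $\|\Psi R(x-y)\|$. The tests of the call use $N=\|\Psi u\|^2/k'$.

**Algorithm 1: Eliminate$(t,T,R)$**

1. If $t=1$, compute $F=\mathrm{Test}(1,T,Rr)$. Return a one-element subset of $F$, or $\emptyset$ if $F$ is empty.
2. Set $S=\emptyset$.
3. For $c=1,2$:
   - (a) Set $S=S\cup\mathrm{Eliminate}(t/2,\ T\cup S,\ R_S)$.
   - (b) If $|S|<ct/2$, compute $F=\mathrm{Test}(t,\ T\cup S,\ R_Sr)$. If $|F|<t/2$, return $S$. Otherwise, add elements of $F$ to $S$ until $|S|=ct/2$.
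4. Return $S$.

The root call is Eliminate$(t_0,T_0,R)$, where $R$ is the orthogonal projection onto $(W+\mathbb R^{T_0})^\perp$. By point 4 of Lemma 1, this space has dimension $D$. A run is aborted if it meets a singular matrix $Y^\top Y$ or removes every action of some state.

### 4.3 Correctness of Algorithm 1

A call of size $t$ at depth $j$ is *valid* if:

- **(A)** $T$ is safe;
- **(B)** $Rx-x\in W+\mathbb R^T$ for all $x\in\mathbb R^m$;
- **(C)** for every set $S$ of at most $t$ actions,
$$\min_{y\in\mathbb R^S}\|R(r-y)\|^2\le\kappa^j\operatorname{dist}(r,W+\mathbb R^{T\cup S})^2.$$

The root call is valid, with equality in (C).

**Lemma 4.** *Consider a valid call whose matrix $\Psi$ is good for $R$. Let $S$ be a set of at most $t$ suboptimal actions outside $T$. Then:*

1. *$R_S$ is well defined;*
2. *if $t\ge2$ and $|S|\le t/2$, the call Eliminate$(t/2,T\cup S,R_S)$ at depth $j+1$ is valid;*
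3. *the vector $u=R_Sr$ and its estimate $N$ satisfy the membership and norm hypotheses of Lemma 3 for the set $T\cup S$.*

*Proof.* Suppose that $\Psi Ry=0$ with $y\in\mathbb R^S$. Then $Ry=0$ by (5). By (B), there is $y'\in\mathbb R^T$ with $y-y'\in W$. A policy that is optimal for $B_0$ avoids $T\cup S$, so $y-y'$ vanishes on it. Point 4 of Lemma 1 gives $y=y'$, and so $y=0$ because $S$ and $T$ are disjoint. Hence $Y$ has full column rank, which proves point 1.

The set $T\cup S$ is safe. If $R_Sx=R(x-y)$ with $y\in\mathbb R^S$, then
$$R_Sx-x=\big(R(x-y)-(x-y)\big)-y\in W+\mathbb R^{T\cup S}.$$
So (A) and (B) hold for $T\cup S$ and $R_S$.

Now let $|S'|\le t-|S|$ and $y'\in\mathbb R^{S'}$. All vectors $R(r-y'-y)$ with $y\in\mathbb R^S$ lie in a subspace on which (5) holds. Therefore
$$\|R_S(r-y')\|^2\le\kappa\min_{y\in\mathbb R^S}\|R(r-y'-y)\|^2.$$
Minimizing over $y'$ and applying (C) to $S\cup S'$, we obtain
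$$\min_{y'\in\mathbb R^{S'}}\|R_S(r-y')\|^2\le\kappa^{j+1}\operatorname{dist}(r,W+\mathbb R^{T\cup S\cup S'})^2.\tag{7}$$
If $|S|\le t/2$, this applies to every $S'$ of size at most $t/2$, which proves point 2.

For point 3, take $S'=\emptyset$ in (7). Since $\kappa^{j+1}\le(1+1/\ell)^\ell<4$, inequality (3) gives $\|u\|\le2\rho(T\cup S)$. Property (B) for $R_S$ gives $u\in r+W+\mathbb R^{T\cup S}$. Finally, $u\in R(\mathbb Rr+\mathbb R^S)$, so (5) gives the bounds on $N$. ∎

**Lemma 5.** *With probability at least $1-D/(2m)$, the root call returns exactly the set of suboptimal actions.*

*Proof.* Say that a *failure* occurs if some matrix $\Psi$ is not good for the matrix $R$ of its call, or if some test violates a conclusion of Lemma 3.

Until a failure occurs, every call is valid and every test satisfies the hypotheses of Lemma 3, by Lemma 4. The run does not depend on a matrix $\Psi$ before its call starts, nor on a matrix $\Phi$ before its test starts. So these matrices are independent of the $R$ and $u$ to which they are applied. There are fewer than $4D$ calls, each with one matrix $\Psi$ and at most two tests. The probability of a failure is therefore at most $4D\cdot5p=D/(2m)$.

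Assume that there is no failure. We prove by induction on $t$ that each call returns a set $S$ of suboptimal actions outside $T$ such that
$$|S|=t,\qquad\text{or}\qquad|S|<t\ \text{ and }\ \nu(T\cup S)>t.\tag{8}$$

For $t=1$, this is Lemma 3. For $t\ge2$, pass $c$ starts with $|S|=(c-1)t/2$. If both passes are completed, then $|S|=t$.

Otherwise, the call returns in step 3(b). The preceding recursive call then returned fewer than $t/2$ actions, so $\nu(T\cup S)>t/2$ by induction. If $\nu(T\cup S)$ were at most $t$, the test would have found more than $t/2$ actions, and the call would not have returned. This proves (8).

At the root, $t_0\ge D$. In the first case of (8), $S$ contains all suboptimal actions, because there are at most $D$ of them. In the second case, the same conclusion follows from (4). ∎

### 4.4 Complexity

**Lemma 6.** *Suppose that $P$ is preprocessed as in Lemma 2, and that we are given a $D\times m$ matrix $Z$ whose rows form a basis of $(W+\mathbb R^{T_0})^\perp$. Then Algorithm 1 can be implemented in $\tilde O(h^2mD^{\omega-1}+h^5mD)$ operations.*

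*Proof.* For a call of size $t$, let $\Omega$ be the matrix obtained by stacking all sign matrices owned by this call and its descendants. For each size $t'\le t$, there are $t/t'$ such calls, and each owns $\tilde O(h^2t')$ rows. So $\Omega$ has $\tilde O(h^2t)$ rows.

The call receives $\Omega R$ instead of $R$. At the root,
$$\Omega R=\big((\Omega Z^\top)(ZZ^\top)^{-1}\big)Z,$$
which costs $\tilde O(h^2mD^{\omega-1})$ by splitting the products into $D\times D$ blocks.

The matrices $\Psi R$, $Y$ and $\Omega RE_S$ are submatrices of $\Omega R$. Since $|S|\le t$, formula (6) gives $\Omega R_S$ in $\tilde O(h^2mt^{\omega-1})$ operations. A call needs this for at most four sets $S$.

The input of a recursive call is a submatrix of $\Omega R_S$. The vectors $\Phi u$ and $\Psi u$ needed by a test are parts of $(\Omega R_S)r$. Including its tests, a call thus costs $\tilde O(h^2mt^{\omega-1}+h^5mt)$, not counting its recursive calls.

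There are at most $t_0/t$ calls of size $t$. Summing over the at most $\ell$ sizes, and using $\omega\ge2$ and $t_0<2D$, gives the bound. ∎

**Theorem 1.** *Given an MDP or a turn-based stochastic game with $m$ actions and horizon $h$, a randomized algorithm computes an optimal policy and an exact solution of (1) in*
$$\tilde O(h^2m^\omega+h^5m^2)$$
*expected operations. Its output is always correct.*

*Proof.* Take $B_0=[m]$. If $m=n$, there is a single policy and we evaluate it.

Otherwise, choose any policy $\pi$ and list its actions first. Split $A$ into the rows $A_\pi$ and the remaining rows $A'$. The rows of $Z=[-A'A_\pi^{-1}\ \ \mathrm{Id}]$ form a basis of $W^\perp$, and $Z$ is computed in $\tilde O(m^\omega)$ operations.

Run Algorithm 1 and choose a policy that avoids the returned set. Evaluate this policy and check whether (1) holds, at a cost of $\tilde O(n^\omega+mn)$. Start again if the run was aborted or the check fails. By Lemma 5, each attempt succeeds with probability at least $1/2$, and Lemma 6 bounds its cost. ∎

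## 5 Testing indexability and computing Whittle indices

Calling Theorem 1 separately for each state would lose a factor of $n$. Instead, we refine a chain of optimal policies. The restricted problems between consecutive policies have total dimension at most $n$, so all of them together cost no more than one exact solve.

### 5.1 Evaluating a chain of policies

**Lemma 7.** *Let $\pi^1\succeq\cdots\succeq\pi^K$ be policies of an arm, with $K=O(n)$. Let $T_k$ be the complement of $\pi^k\cup\pi^{k+1}$. In $\tilde O(n^\omega)$ operations, one can compute all the affine maps $q^{\pi^k}$ and a basis of each space $(W+\mathbb R^{T_k})^\perp$.*

*Proof.* Renumber the states so that the passive states of $\pi^k$ are $1,\dots,n_k$. Write vectors of $\mathbb R^{2n}$ as $(x^0,x^1)$, with the passive coordinates first, and split $A$ accordingly. Then
$$W=\{(Mx,x):x\in\mathbb R^n\},\qquad M=A^0(A^1)^{-1}.$$

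The leading principal minors of $M$ are nonzero. Indeed, suppose that $x$ is supported on $[j]$ and that $Mx$ vanishes on $[j]$. Then $(Mx,x)$ vanishes on the policy that is passive exactly on $[j]$, so $x=0$ by point 4 of Lemma 1.

We can therefore compute $M=LU$, with $L$ lower triangular and $U$ upper triangular, together with $L^{-1}$ and $U^{-1}$. The matrix $Z=[L^{-1}\ \ {-U}]$ has rank $n$ and kernel $W$.

Let $y=Zr(\lambda)$, which is affine in $\lambda$. Write $y=y_{\le j}+y_{>j}$, where the two parts are supported on $[j]$ and on its complement. The vector
$$(Ly_{>j},\ -U^{-1}y_{\le j})$$
is mapped to $y$ by $Z$, so it belongs to $r(\lambda)+W$. By triangularity, it vanishes on the policy that is passive exactly on $[j]$. For $j=n_k$, it is thus $q^{\pi^k}(\lambda)$. Passing from $j$ to $j+1$ changes each part by a multiple of one column, so all these affine maps cost $O(n^2)$.

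Finally, row $j$ of $Z$ involves only the passive actions of states at most $j$ and the active actions of states at least $j$. The rows $j=n_k+1,\dots,n_{k+1}$ therefore vanish on $T_k$. They are independent and orthogonal to $W$, and their number is the dimension of $(W+\mathbb R^{T_k})^\perp$. ∎

### 5.2 The algorithm and its correctness

We maintain a chain $\pi^{\rm on}=\pi^1\succeq\cdots\succeq\pi^K=\pi^{\rm off}$ of distinct policies whose intervals $I(\pi^k)$ are nonempty. A *hole* is a nonempty open interval of the form
$$\big(\max I(\pi^k),\ \min I(\pi^{k+1})\big).$$

**Algorithm 2: Test indexability and compute the indices**

1. Start with the chain $(\pi^{\rm on},\pi^{\rm off})$.
2. Compute the maps $q^{\pi^k}$ and the intervals $I(\pi^k)$ by Lemma 7. If there is no hole, go to step 6.
3. For each hole, let $\mu$ be its midpoint. Run Algorithm 1 with rewards $r(\mu)$ and $B_0=\pi^k\cup\pi^{k+1}$. Choose a policy $\pi\subseteq B_0$ that avoids the returned set.
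4. Compute $q^\pi(\mu)$ for all these policies by Lemma 7. If a run was aborted, or if some $q^\pi(\mu)$ has a positive entry in its set $B_0$, repeat from step 3.
5. If some $q^\pi(\mu)$ has a positive entry, return "not indexable". Otherwise, insert the new policies in the chain and go to step 2.
6. Compute the zeros of all advantages. If each has exactly one zero, return "indexable" and these zeros. Otherwise, return "not indexable".

A policy chosen in step 3 satisfies $\pi^k\succeq\pi\succeq\pi^{k+1}$. The old and new policies thus form a chain, as step 4 requires. We call one pass through steps 2 to 5 a *round*.

**Theorem 2.** *Consider an $n$-state arm with horizon $h$ and spread $\Delta$, and let $C=h^2n^\omega+h^5n^2$.*

1. *Algorithm 2 always decides correctly whether the arm is indexable. If it is, the algorithm returns the exact Whittle indices. Its expected cost is $\tilde O(C\log2\Delta)$.*
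2. *If the arm is indexable and $\varepsilon\in(0,1)$, then $\lceil\log_2(1/\varepsilon)\rceil$ rounds determine every index within $\varepsilon(\lambda_+-\lambda_-)$. Their expected cost is $\tilde O(C\log(2/\varepsilon))$, whatever the spread.*

*Proof.* **Correctness.** A policy that passes step 4 is optimal for $B_0$ at the penalty $\mu$.

Suppose that the arm is indexable. The policy $\pi^k$ is optimal at a penalty below $\mu$, and $\pi^{k+1}$ is optimal at a penalty above $\mu$. So every optimal policy at $\mu$ lies between them, and is contained in $B_0$. By point 3 of Lemma 1, $\pi$ is then optimal for the unrestricted arm. Hence the answer "not indexable" in step 5 is always correct.

An inserted policy is optimal at $\mu$, whereas its two neighbors are not. So the policies of the chain remain distinct and their intervals remain nonempty. In particular, $K\le n+1$.

When there is no hole, the intervals $I(\pi^k)$ cover $\mathbb R$. To see this, given $\lambda$, take the least $k$ such that $\lambda\le\sup I(\pi^k)$. Either $k=1$, or $\lambda>\max I(\pi^{k-1})\ge\min I(\pi^k)$. In both cases, $\lambda\in I(\pi^k)$.

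On each of these intervals, every advantage is a known affine function. Step 6 therefore takes $O(n^2)$ operations, and it is correct by the characterization in Section 2.3.

**Number of rounds.** The interval of an inserted policy contains the midpoint of its hole. So each new hole lies in one half of an old one. After $j$ rounds, every hole has length at most $2^{-j}(\lambda_+-\lambda_-)$. The endpoints of a hole are distinct breakpoints, so no hole remains once $2^j>\Delta$.

**Cost of a round.** Let $D_k$ be the number of states in which $\pi^k$ and $\pi^{k+1}$ differ. Then $\sum_kD_k=n$. Lemma 7 supplies the bases required by Lemma 6, so one execution of step 3 costs
$$\sum_k\tilde O(h^2nD_k^{\omega-1}+h^5nD_k)=\tilde O(C).$$
By Lemma 5 with $m=2n$, all its runs succeed with probability at least $3/4$. The other steps cost $\tilde O(n^\omega)$. This proves point 1.

**Approximation.** Let the arm be indexable. For each state $i$, there is a $k$ such that $i$ is active under $\pi^k$ and passive under $\pi^{k+1}$. Then
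$$\max I(\pi^k)\le\lambda_i\le\min I(\pi^{k+1}).$$
After $j$ rounds, these bounds differ by at most $2^{-j}(\lambda_+-\lambda_-)$. This proves point 2. ∎

### 5.3 Random rewards

We now show that the spread is polynomially bounded with high probability when the rewards are random, as they are in the experiments of [11]. The proof is an isolation argument in the style of [4].

**Corollary 3.** *Fix any transition probabilities with horizon $h$, and any passive rewards in $[0,1]$. Let the active rewards be independent variables in $[0,1]$ with densities at most $\phi$. Then $\mathbb E[\log2\Delta]=O(\log(2nh\phi))$. In particular, Algorithm 2 has expected cost $\tilde O((h^2n^\omega+h^5n^2)\log2\phi)$.*

*Proof.* Apply point 2 of Lemma 1 with $B$ a single policy and $r'=0$. It shows that the vector $v$ of any policy at penalty zero has span at most $4h$. Hence the entries of $q^{\pi^{\rm on}}(0)$ and $q^{\pi^{\rm off}}(0)$ are at most $5h$ in absolute value. All breakpoints thus lie in $[-5h,5h]$.

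Let $\lambda<\lambda'$ be two breakpoints. We claim that at least two states have an advantage that vanishes somewhere in $[\lambda,\lambda']$.

Suppose not. On an open interval $J\supset[\lambda,\lambda']$, only two policies $\pi$ and $\pi'$ can then be optimal. The closed intervals $I(\pi)$ and $I(\pi')$ cover $J$, so a breakpoint in $J$ belongs to both. The affine maps $q^\pi$ and $q^{\pi'}$ therefore agree at $\lambda$ and at $\lambda'$, hence everywhere. This gives $I(\pi)=I(\pi')\supseteq J$, so $J$ contains no breakpoint, a contradiction.

Let $\delta\in(0,1)$ and $\eta=12h\delta$. Suppose that two distinct breakpoints are within $\delta$ of each other. By the claim and the Lipschitz bound, there are states $i\neq j$ and a point $\mu$ in a fixed grid of size $O(h/\delta)$ such that
$$|\alpha_i(\mu)|\le\eta\quad\text{and}\quad|\alpha_j(\mu)|\le\eta.\tag{9}$$

Fix $i$, $j$, $\mu$ and all rewards except $r_{(i,1)}$ and $r_{(j,1)}$. Let $B$ contain all actions except these two. Let $\bar v$ solve (1) for $B$ at the penalty $\mu$; it does not depend on the two remaining rewards. Let $v$ solve the unrestricted equation.

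Under (9), raising the passive rewards of $i$ and $j$ by at most $\eta$ makes their gaps zero, and so makes $v$ a solution for $B$. By Lemma 1, $\operatorname{sp}(v-\bar v)\le4h\eta$. Moreover,
$$\alpha_i(\mu)=r_{(i,1)}-\mu-r_{(i,0)}+\beta(P_{(i,1)}-P_{(i,0)})v.$$
So (9) confines $r_{(i,1)}$ to a fixed interval of length $10h\eta$, and likewise for $r_{(j,1)}$. The probability of (9) is therefore at most $(10h\eta\phi)^2$.

By a union bound, two distinct breakpoints are within $\delta$ with probability $O(n^2h^5\phi^2\delta)$. Hence $\Pr(\Delta>x)=O(n^2h^6\phi^2/x)$ for $x>10h$. Integrating this tail bound gives the result. ∎

## 6 Conclusion

For bounded horizon and a bounded number of actions per state, an exact optimal policy can be found in the time needed to evaluate one dense policy, up to logarithmic factors. This holds for MDPs and for turn-based stochastic games. The unknown order of the eliminations is no obstacle, because it can be read from sketches whose rows are drawn in advance. Testing indexability and computing all Whittle indices cost at most an additional factor $\log2\Delta$.

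Three limitations remain. The factor $\log2\Delta$ is not bounded in terms of $n$, and removing it would complete the answer to the question of [11] for bounded horizon. The dependence on the horizon is polynomial, and multichain average-reward arms are not covered. Finally, our bounds count exact arithmetic operations. We make no claim about bit complexity, numerical stability or practical speed.

## Appendix A Technical lemmas

### A.1 Perturbed value iteration

**Lemma 8.** *Let $(g,v)$ solve (1). Suppose that, up to additive constant vectors,*
$$v^{j+1}=\operatorname{opt}_B(r+e^j+\beta Pv^j),$$
*where $|e^j_a|\le\eta$ for all $a\in B$ and $j<J$. Then*
$$\operatorname{sp}(v^J-v)\le2^{-\lfloor J/h\rfloor}\operatorname{sp}(v^0-v)+4h\eta.$$

*Proof.* For any vectors $Q$ and $Q'$, the $i$th entry of $\operatorname{opt}_B(Q)-\operatorname{opt}_B(Q')$ lies between the smallest and the largest value of $Q_a-Q'_a$ over the actions $a\in B$ of state $i$. It is therefore a convex combination of these values. Up to constants, this gives
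$$v^{j+1}-v=\beta P_j(v^j-v)+\bar e^j,\qquad\|\bar e^j\|_\infty\le\eta,\tag{10}$$
where $P_j$ is a convex combination of matrices $P^\pi$.

By convexity and Definition 1, a product of $s$ matrices $\beta P_j$ multiplies spans by at most $2^{-\lfloor s/h\rfloor}$. Unroll (10), and use $\operatorname{sp}(\bar e^j)\le2\eta$ and $\sum_{s\ge0}2^{-\lfloor s/h\rfloor}=2h$. ∎

### A.2 Proof of Lemma 1

The argument for (10) also applies to the difference of two unperturbed sequences. It shows that the $h$th iterate of the map $v\mapsto\operatorname{opt}_B(r+\beta Pv)$ halves distances on $\mathbb R^n/\mathbb R\mathbf 1$, measured by the span. This iterate has a unique fixed point, which is then the unique fixed point of the map itself. This gives existence and uniqueness in point 1.

With $Q=r+\beta Pv$, we have $q_a=Q_a-\operatorname{opt}_B(Q)_{i(a)}$, which does not change when a constant is added to $v$. If $w\in W$ corresponds to $(g,v)$, the condition $\operatorname{opt}_B(r-w)=0$ is exactly (1). This completes point 1, and point 3 follows from this characterization.

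For point 2, apply Lemma 8 to the constant sequence $v^j=v'$ with $e^j=r'-r$, and let $J\to\infty$. This gives $\operatorname{sp}(v-v')\le4h\eta$. On $B$, the vector $Q-Q'$ then has span at most $2\eta+4h\eta\le6h\eta$. Each difference $|q_a-q'_a|$ is at most this span.

For point 4, take $B=\pi$. All gaps are then zero, so every $r$ agrees on $\pi$ with an element of $W$. Restriction from $W$ to the $n$ coordinates of $\pi$ is thus onto. It is one-to-one because $\dim W\le n$. ∎

### A.3 Proof of Lemma 2

Precompute the cumulative sums of each row $P_a$. A sample from $P_a$ then costs $O(\log 2n)$ by binary search. Put
$$\zeta=\frac{\xi}{192h^2},\qquad J=h\lceil\log_2(8h/\xi)\rceil,\qquad K=\lceil\zeta^{-2}\ln(2m(J+1)/p)\rceil.$$

Start from $v^0=0$. For $j=0,\dots,J$ and each $a\in B$, let $Q^j_a$ be $x_a$ plus $\beta$ times the average of $v^j$ over $K$ fresh samples from $P_a$. Set $v^{j+1}=\operatorname{opt}_B(Q^j)$. Return $\hat q_a=Q^J_a-v^{J+1}_{i(a)}$. This has the stated cost.

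By Hoeffding's inequality, with probability at least $1-p$, every sample average at every step $j$ is within $\zeta\operatorname{sp}(v^j)$ of $P_av^j$. Assume this. The case $x=0$ is trivial, so by scaling we may assume $\|x\|_\infty=1$.

Let $v$ be the exact solution. Comparing with zero rewards gives $\operatorname{sp}(v)\le4h$. If $\operatorname{sp}(v^s)\le16h$ for all $s<j$, Lemma 8 gives
$$\operatorname{sp}(v^j-v)\le2^{-\lfloor j/h\rfloor}4h+64h^2\zeta.$$
This implies $\operatorname{sp}(v^j)\le16h$, so the bound holds for all $j\le J$ by induction.

With $Q=x+\beta Pv$, we conclude that
$$\|\hat q-q(x,B)\|_\infty\le\operatorname{sp}(Q^J-Q)\le\xi/2+64h^2\zeta+32h\zeta\le\xi.\qquad∎$$

### A.4 Unichain problems have a horizon

This fact is classical; see [9]. Let $\beta=1$ and suppose that every policy has a single recurrent class. Replace each row $P_a$ by its average with the unit mass at $i(a)$. Replacing $v$ by $2v$ shows that the gaps do not change, so the optimal policies and the indices do not change either.

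In a product $P^{\pi_1}\cdots P^{\pi_s}$ of the new matrices, the support of a row can only grow with $s$. Two disjoint supports cannot both remain unchanged in one step, since they would be disjoint closed sets of one policy. So any two rows of a product of $n$ such matrices overlap.

There are finitely many such products, so they all contract the span by a common factor below one. A suitable multiple of $n$ is then a horizon.

## References

1. M. Akian, S. Gaubert. Policy iteration for perfect information stochastic mean payoff games with bounded first return times is strongly polynomial. arXiv:1310.4953, 2013.
2. N. Akbarzadeh, A. Mahajan. Conditions for indexability of restless bandits and an $O(K^3)$ algorithm to compute Whittle index. arXiv:2008.06111, 2020.
3. A. Amanov, M. van den Berg, J. Zuiddam. Multiplying matrices via polynomials: exposition and barriers. arXiv:2610.30054, 2026.
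4. R. Beier, B. Vöcking. Typical properties of winners and losers in discrete optimization. *SIAM J. Comput.* 35, 2006.
5. J. R. Bunch, J. E. Hopcroft. Triangular factorization and inversion by fast matrix multiplication. *Math. Comp.* 28, 1974.
6. M. Charikar, K. Chen, M. Farach-Colton. Finding frequent items in data streams. *ICALP*, 2002.
7. J. A. Duersch, M. Gu. Randomized QR with column pivoting. *SIAM J. Sci. Comput.* 39, 2017.
8. M. J. Eisner, D. G. Severance. Mathematical techniques for efficient record segmentation in large shared databases. *J. ACM* 23, 1976.
9. A. Federgruen, P. J. Schweitzer, H. C. Tijms. Contraction mappings underlying undiscounted Markov decision problems. *J. Math. Anal. Appl.* 65, 1978.
10. G. Gallo, M. D. Grigoriadis, R. E. Tarjan. A fast parametric maximum flow algorithm and applications. *SIAM J. Comput.* 18, 1989.
11. N. Gast, B. Gaujal, K. Khun. Testing indexability and computing Whittle and Gittins index in subcubic time. arXiv:2203.05207, 2022.
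12. A. Graur, A. Sidford, T.-W. Tu. Randomization for faster exact optimization of discounted Markov decision processes. arXiv:2606.05110, 2026.
13. T. D. Hansen, P. B. Miltersen, U. Zwick. Strategy iteration is strongly polynomial for 2-player turn-based stochastic games with a constant discount factor. *J. ACM* 60, 2013.
14. M. Kearns, S. Singh. Finite-sample convergence rates for Q-learning and indirect algorithms. *NIPS*, 1998.
15. Y. T. Lee, Z. Song, Q. Zhang. Solving empirical risk minimization in the current matrix multiplication time. *COLT*, 2019.
16. J. MacQueen. A test for suboptimal actions in Markovian decision problems. *Oper. Res.* 15, 1967.
17. P.-G. Martinsson, G. Quintana-Ortí, N. Heavner, R. van de Geijn. Householder QR factorization with randomization for column pivoting (HQRRP). *SIAM J. Sci. Comput.* 39, 2017.
18. J. Niño-Mora. A fast-pivoting algorithm for Whittle's restless bandit index. *Mathematics* 8, 2020.
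19. OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.
20. M. L. Puterman. *Markov Decision Processes: Discrete Stochastic Dynamic Programming.* Wiley, 1994.
21. Y. Qian, C. Zhang, B. Krishnamachari, M. Tambe. Restless poachers: handling exploration-exploitation tradeoffs in security domains. *AAMAS*, 2016.
22. T. Sarlós. Improved approximation algorithms for large matrices via random projections. *FOCS*, 2006.
23. B. Scherrer. Improved and generalized upper bounds on the complexity of policy iteration. *Math. Oper. Res.* 41, 2016.
24. É. Tardos. A strongly polynomial algorithm to solve combinatorial linear programs. *Oper. Res.* 34, 1986.
25. R. Vershynin. *High-Dimensional Probability.* Cambridge University Press, 2018.
26. P. Whittle. Restless bandits: activity allocation in a changing world. *J. Appl. Probab.* 25A, 1988.
27. Y. Ye. A new complexity result on solving the Markov decision problem. *Math. Oper. Res.* 30, 2005.
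28. Y. Ye. The simplex and policy-iteration methods are strongly polynomial for the Markov decision problem with a fixed discount rate. *Math. Oper. Res.* 36, 2011.
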